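\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\def\ex{\mathrm{ex}}
\def\F{\mathbb{F}}

\begin{document}
\title{Denser graphs without triangles and four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\{C_3,C_4\})$ be the largest size of an $n$-vertex graph of girth at least five, and let $z(n,C_4)$ be the corresponding maximum over bipartite graphs.
Ma and Yang proved that these numbers differ by $\Omega(n^{5/4})$, and Nagy recently showed that their ratio exceeds $1.00078$ for all large $n$.
We give an explicit construction in characteristic two for which the ratio tends to $\frac{317}{384}(\frac87)^{3/2}>1.00859$.
For a set of integers $n$ of positive lower density, this multiplies the best known lower bound on $\ex(n,\{C_3,C_4\})-z(n,C_4)$ by more than ten.
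We also show that the constant is optimal within a family of such constructions.
\end{abstract}

\section{Introduction}

Given a family $\mathcal F$ of graphs, write $\ex(n,\mathcal F)$ for the largest number of edges in a graph on $n$ vertices with no subgraph in $\mathcal F$.
This note concerns the family $\{C_3,C_4\}$, that is, graphs of girth at least five.
The asymptotic value of $\ex(n,\{C_3,C_4\})$ is unknown, although the question goes back to Erd\H{o}s \cite{E38}.

The natural benchmark is the {\it Zarankiewicz number} $z(n,C_4)$, the largest number of edges in a bipartite $C_4$-free graph on $n$ vertices.
Incidence graphs of projective planes and a count of paths of length two give
\begin{equation}\label{equ:z}
(1-o(1))\left(\frac n2\right)^{3/2}\leq z(n,C_4)\leq \left(\frac n2\right)^{3/2}+\frac n4;
\end{equation}
see \cite[Proposition 1.4]{KSV} for the upper bound.
Together with the bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} for $C_4$-free graphs, this shows that
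\begin{equation}\label{equ:ratio}
1\leq \frac{\ex(n,\{C_3,C_4\})}{z(n,C_4)}\leq \sqrt2+o(1).
\end{equation}
Erd\H{o}s \cite{E75} conjectured that the ratio tends to $1$ (see also \cite{ES}), while Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} conjectured that it stays bounded away from $1$.

Parsons \cite{P76} exceeded $z(n,C_4)$ by a linear term for infinitely many $n$.
The first superlinear gain is due to Ma and Yang, who replaced stars in an extremal bipartite graph by small graphs of girth at least five.

\begin{thm}[Ma--Yang \cite{MY}]\label{thm:MY}
There is a constant $c>0$ such that $\ex(n,\{C_3,C_4\})\geq z(n,C_4)+cn^{5/4}$ for all $n\geq 7$.
\end{thm}

The conjecture of Erd\H{o}s has since been disproved.
As reported in \cite{Nagy}, Howe, Huffman, Kohlmeyer and Kruer \cite{HHKK} announced a sequence of graphs for which the ratio in \eqref{equ:ratio} tends to about $1.000045$.
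Nagy \cite{Nagy} then proved the conjecture from \cite{AKSV} by showing that
\begin{equation}\label{equ:Nagy}
\liminf_{n\to\infty}\frac{\ex(n,\{C_3,C_4\})}{z(n,C_4)}\geq \frac{164}{175}\left(\frac{70}{67}\right)^{3/2}=1.00078\ldots.
\end{equation}
For large $n$ this replaces the last term in Theorem~\ref{thm:MY} by about $0.00028\,n^{3/2}$.
We know of no larger constant in the literature, even along a subsequence.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $s\geq 2$ be a power of two, let $q=s^m$ with $m\geq 2$, and let $n=(2-\frac1s)q^2-1$. Then
$$\ex(n,\{C_3,C_4\})\geq f(s)\,q^3-\frac q3,\qquad\text{where}\quad f(s)=1-\frac{2}{3s}-\frac{1}{6s^2}+\frac{1}{6s^3}.$$
In particular, for every power $q\geq 16$ of four,
$$\ex\left(\tfrac74q^2-1,\{C_3,C_4\}\right)\geq \frac{317}{384}\,q^3-\frac q3.$$
\end{thm}

By \eqref{equ:z}, this bound exceeds $z(n,C_4)$ by at least $q^3/(12s)-O(q^3/s^2)$.
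For $s=\sqrt q$ the gain has the order $n^{5/4}$ of Theorem~\ref{thm:MY}, and for each fixed $s\geq 4$ it has order $n^{3/2}$.
The best choice is $s=4$.

\begin{corollary}\label{coro}
We have
$$\limsup_{n\to\infty}\frac{\ex(n,\{C_3,C_4\})}{z(n,C_4)}\geq \rho:=\frac{317}{384}\left(\frac87\right)^{3/2}>1.00859.$$
Moreover, the set of integers $n$ for which
$$\ex(n,\{C_3,C_4\})\geq z(n,C_4)+0.003\,n^{3/2}$$
has positive lower density.
\end{corollary}

The construction needs characteristic two, so it does not cover every large $n$ and does not improve the bound \eqref{equ:Nagy} on the lower limit.
The upper bound in \eqref{equ:ratio} is also unchanged.

Following Ma and Yang, we delete part of a point--line incidence graph and insert edges between points.
From Nagy \cite{Nagy} we take the idea of dividing the points into blocks which all use the same deleted lines.
In his construction each block spans a bipartite graph.
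Here each block spans a piece of a polarity graph \cite{Brown,ERS}, with a different polarity for each block.
The triangles of a polarity graph of even order satisfy an additive relation; trace conditions were used by Mattheus, Pavese and Storme \cite{MPS} to find triangle-free induced subgraphs of these graphs.
We use the relation to confine all triangles to the blocks.
They can then be destroyed while keeping at least two thirds of the inserted edges and all incidences of the remaining lines.

Section~2 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}.
In Section~3 we bound what other choices of the deleted lines and the blocks can achieve.

\section{The proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}}

We first describe a family of $C_4$-free graphs, and then choose a member of it with few triangles.

Let $q$ be a power of two. For $u=(u_1,u_2)$ and $v=(v_1,v_2)$ in $\F_q^2$, put
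$$[u,v]=u_1v_2+u_2v_1.$$
This bilinear form is symmetric and nondegenerate, and $[u,u]=0$ for all $u$. We will use the following fact.
\begin{itemize}
\item[(P).] For distinct $u,v\in\F_q^2$, at most one $a\in\F_q^2$ satisfies $[u,a]=[v,a]=1$.
\end{itemize}
Indeed, if such an $a$ exists, then $u\neq0$, and $v=tu$ would force $t=1$.
So $u$ and $v$ are linearly independent, and the two equations determine $a$.

Let $P=\F_q^2\setminus\{0\}$.
Suppose we are given a set $\Lambda\subseteq \F_q^2$ containing $0$ and a map $\gamma:P\to\F_q^*$ such that
\begin{equation}\label{equ:adm}
\gamma(u)u\in\Lambda\quad\text{for every }u\in P.
\end{equation}
We call the sets $P_c=\gamma^{-1}(c)$ {\it blocks}.
Let $L$ be a copy of $\F_q^2\setminus\Lambda$, disjoint from $P$.
The graph $G(\Lambda,\gamma)$ has vertex set $P\cup L$ and two kinds of edges:
\begin{itemize}
\item[(E1).] $u\in P$ and $a\in L$ are adjacent if $[u,a]=1$;
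\item[(E2).] two vertices $u,v$ of the same block $P_c$ are adjacent if $c[u,v]=1$.
\end{itemize}
The relation in (E2) is symmetric and creates no loops.

\begin{lemma}\label{lem}
The graph $G(\Lambda,\gamma)$ is $C_4$-free.
If $\Lambda$ is an additive subgroup of $\F_q^2$, then the triangles of $G(\Lambda,\gamma)$ are exactly the sets $\{u,v,u+v\}$ that lie in a single block and have $u$ adjacent to $v$.
\end{lemma}

\begin{proof}
Assign a vector $a(w)$ to each vertex $w$, by setting $a(w)=w$ for $w\in L$ and $a(w)=\gamma(w)w$ for $w\in P$.
If $u\in P$ is adjacent to $w$, then $[u,a(w)]=1$.
Moreover, $w$ can be recovered from $a=a(w)$ and the block of $u$. By \eqref{equ:adm},
\begin{equation}\label{equ:recover}
w=\begin{cases} a\in L & \text{if } a\notin\Lambda,\\ \gamma(u)^{-1}a\in P & \text{if } a\in\Lambda.\end{cases}
\end{equation}
By (P), all common neighbors $w$ of two distinct vertices $u,v\in P$ have the same vector $a(w)$.
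So by \eqref{equ:recover} there is at most one such $w$.
Since $L$ is independent, a four-cycle would have two opposite vertices in $P$. Hence there is none.

Now let $\Lambda$ be a subgroup.
Every triangle contains an edge $uv$ inside some block $P_c$.
The vector $a=c(u+v)$ satisfies $[u,a]=[v,a]=c[u,v]=1$, so by (P) the third vertex $w$ has $a(w)=a$.
As $cu,cv\in\Lambda$, we have $a\in\Lambda$.
Thus \eqref{equ:recover} gives $w=u+v\in P$, and $w\in P_c$ because $w$ is adjacent to $u$.
Conversely, if $uv$ is an edge in $P_c$ and $u+v\in P_c$, then $u+v$ is adjacent to both $u$ and $v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $T:\F_q\to\F_s$ be the trace map, and fix $\theta\in\F_q\setminus\F_s$. Put
$$\Lambda=\{a\in\F_q^2: T(a_1)=0\},$$
an additive subgroup of index $s$. For $u\in P$ define
$$\gamma(u)=\begin{cases}1 & \text{if } T(u_1)=0,\\ \theta+T(\theta u_1)/T(u_1) & \text{if } T(u_1)\neq 0.\end{cases}$$
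Since $T$ is $\F_s$-linear, in the second case $\gamma(u)$ is the unique $c\in\theta+\F_s$ with $T(cu_1)=0$.
So \eqref{equ:adm} holds, and the blocks are
\begin{align*}
P_1&=\{u\in P: T(u_1)=0\},\\
P_c&=\{u\in P: T(cu_1)=0,\ T(u_1)\neq0\}\qquad (c\in\theta+\F_s).
\end{align*}
The graph $G=G(\Lambda,\gamma)$ has $q^2-1+(1-\frac1s)q^2=n$ vertices.
It is $C_4$-free by Lemma~\ref{lem}, so its triangles are edge-disjoint.
Delete one edge from each triangle, and call the resulting graph $H$.
Then $H$ is $\{C_3,C_4\}$-free. We count its edges in three parts.

First, every vertex of $L$ has $q$ neighbors in $G$, and by Lemma~\ref{lem} it lies in no triangle.
So the number of edges of $H$ between $P$ and $L$ is
\begin{equation}\label{equ:c1}
\left(1-\frac1s\right)q^3.
\end{equation}

For the edges inside the blocks, note that once $(u_1,v_1)$ is fixed, the equation $c[u,v]=1$ has exactly $q$ solutions $(u_2,v_2)$ if $(u_1,v_1)\neq(0,0)$, and none otherwise.
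Every solution has $u,v\neq 0$.

Second, consider $P_1$.
The kernel of $T$ has $q/s$ elements, so $G[P_1]$ has $\frac q2(q^2/s^2-1)$ edges.
If $uv$ is one of them, then $u+v\in P_1$.
Hence the triangles partition the edges of $G[P_1]$, and
\begin{equation}\label{equ:c2}
e(H[P_1])=\frac{q^3}{3s^2}-\frac q3.
\end{equation}

Third, let $c\in\theta+\F_s$.
The elements $1$ and $c$ are linearly independent over $\F_s$ and the trace form is nondegenerate, so $x\mapsto (T(x),T(cx))$ maps $\F_q$ onto $\F_s^2$, with fibers of size $q/s^2$.
Therefore, for any $\alpha,\beta\in\F_s^*$, there are exactly $q^3/s^4$ ordered pairs $(u,v)$ of adjacent vertices in $P_c$ with $T(u_1)=\alpha$ and $T(v_1)=\beta$.
For such a pair, $u+v\in P_c$ if and only if $\alpha\neq\beta$.
By Lemma~\ref{lem}, the edges with $\alpha=\beta$ lie in no triangle, while the edges with $\alpha\neq\beta$ are partitioned into triangles. It follows that
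\begin{equation}\label{equ:c3}
e(H[P_c])=\left(\frac{s-1}{2}+\frac23\cdot\frac{(s-1)(s-2)}{2}\right)\frac{q^3}{s^4}=\frac{(s-1)(2s-1)}{6s^4}\,q^3.
\end{equation}

There are $s$ blocks of the last kind. Adding \eqref{equ:c1}, \eqref{equ:c2} and $s$ copies of \eqref{equ:c3}, we obtain
$$e(H)=\left(1-\frac1s+\frac1{3s^2}+\frac{(s-1)(2s-1)}{6s^3}\right)q^3-\frac q3=f(s)\,q^3-\frac q3.$$
For $s=4$ the coefficient is $\frac34+\frac1{48}+\frac{7}{128}=\frac{317}{384}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{coro}]
For $m\geq2$ let $n_m=\frac74\cdot16^m-1$.
Theorem~\ref{thm:main} with $s=4$ and $q=4^m$ gives
$$\ex(n_m,\{C_3,C_4\})\geq(\rho-o(1))\left(\frac{n_m}{2}\right)^{3/2},$$
and the first statement follows from \eqref{equ:z}.

Since $(\rho-1)/2^{3/2}>0.00303$, we can fix $\varepsilon\in(0,1)$ such that
$$\frac{\rho(1+\varepsilon)^{-3/2}-1}{2^{3/2}}>0.003.$$
Adding isolated vertices and using \eqref{equ:z} again, we get the required inequality for all $n\in[n_m,(1+\varepsilon)n_m]$ once $m$ is large.
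As $n_{m+1}/n_m\to16$, the union of these intervals has positive lower density.
\end{proof}

\section{A remark}

Lemma~\ref{lem} leaves much freedom in the choice of $\Lambda$ and $\gamma$.
We show that among all subgroups $\Lambda$ of a given index, and all maps $\gamma$, the choice made above is asymptotically optimal.
We also give an upper bound for arbitrary $\Lambda$.

\begin{prop}\label{prop}
Let $\Lambda$ and $\gamma$ satisfy \eqref{equ:adm}, and let $H$ be a triangle-free spanning subgraph of $G(\Lambda,\gamma)$.
\begin{itemize}
\item[(A).] We have $e(H)\leq\frac13(q^3+2q|L|)$.
\item[(B).] If $\Lambda$ is an additive subgroup of index $s$, then $e(H)\leq f(s)\,q^3+O(q^{5/2})$, where the implied constant is absolute.
\end{itemize}
\end{prop}

\begin{proof}
For (A), let $H$ have $e_1$ edges of type (E1) and $e_2$ edges of type (E2).
Call $(u,a)\in P\times\F_q^2$ a {\it flag} if $[u,a]=1$. There are fewer than $q^3$ flags.
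Say that $(u,a)$ is {\it used} if $a=a(w)$ for some neighbor $w$ of $u$ in $H$.
By \eqref{equ:recover}, exactly $e_1+2e_2$ flags are used.

Let $uv$ be an edge of $H$ in $P_c$, and let $a=c(u+v)$.
If both flags $(u,a)$ and $(v,a)$ were used, then by \eqref{equ:recover} the vertices $u$ and $v$ would have a common neighbor in $H$.
So we may charge $uv$ to one of these two flags which is not used.
The flag $(u,a)$ determines $v=u+\gamma(u)^{-1}a$, so no flag is charged twice.
Hence $e_1+3e_2\leq q^3$. Together with $e_1\leq q|L|$, this proves (A).

For (B), fix $c\in\F_q^*$ and let $R$ be the graph on all of $P$ in which $u$ and $v$ are adjacent if $c[u,v]=1$.
This graph is $q$-regular.
Two distinct vertices have one common neighbor if they are linearly independent, and none otherwise.
So the square of its adjacency matrix is $qI+J-B$, where $J$ is the all-ones matrix and $B$ is block diagonal with all-ones blocks.
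As $B$ is positive semidefinite, the nontrivial eigenvalues of $R$ have absolute value at most $\sqrt q$.
By the expander mixing lemma \cite{AC}, the number $e(X,Y)$ of adjacent ordered pairs in $X\times Y$ satisfies
\begin{equation}\label{equ:mix}
e(X,Y)=\frac{|X||Y|}{q}+O\left(\sqrt{q|X||Y|}\right)\qquad\text{for all }X,Y\subseteq P.
\end{equation}

Put $W_c=c^{-1}\Lambda$, so that $P_c\subseteq W_c$, and let $\eta_c=|P_c|/|W_c|=s|P_c|/q^2$. We claim that
\begin{equation}\label{equ:block}
e(H[P_c])\leq\frac{\eta_c^2+\eta_c}{6s^2}\,q^3+O\left(\sqrt q\,|P_c|\right).
\end{equation}
If $\eta_c\leq\frac12$, this follows from $e(H[P_c])\leq\frac12e(P_c,P_c)$ and \eqref{equ:mix}, since then $3\eta_c^2\leq\eta_c^2+\eta_c$.
Suppose that $\eta_c>\frac12$.
The triangles $\{u,v,u+v\}$ partition the edges of $R[W_c\setminus\{0\}]$.
A triangle with $j$ vertices in $P_c$ contains at most $\max\{j-1,0\}\leq\frac13\left(\binom j2+j\right)$ edges of $H[P_c]$.
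Summing over the triangles gives
$$e(H[P_c])\leq\tfrac16e(P_c,P_c)+\tfrac16e(P_c,W_c\setminus\{0\}).$$
Now \eqref{equ:block} follows from \eqref{equ:mix} and $|W_c|<2|P_c|$.

List the numbers $\eta_c$ in decreasing order as $x_1\geq x_2\geq\cdots$, followed by zeros. Their sum is at most $s$.
Any two of the subgroups $W_c$ share at least $q^2/s^2$ elements.
The blocks are disjoint, so by bounding the union of $k$ of these subgroups we get
$$x_1+\cdots+x_k\leq\min\left\{s,\ 1+(k-1)\left(1-\tfrac1s\right)\right\}=y_1+\cdots+y_k,$$
where $y_1=1$, $y_2=\cdots=y_{s+1}=1-\frac1s$, and $y_i=0$ for $i>s+1$.
Both sequences are nonincreasing and nonnegative, so summation by parts gives $\sum x_i^2\leq\sum x_iy_i\leq\sum y_i^2$. Thus
$$\sum_c(\eta_c^2+\eta_c)\leq 1+s\left(1-\frac1s\right)^2+s=2s-1+\frac1s.$$
Summing \eqref{equ:block} over $c$ and adding the at most $(1-\frac1s)q^3$ edges meeting $L$ proves (B).
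\end{proof}

For a subgroup of index $s$, the best ratio to $z(n,C_4)$ is therefore $g(s)+o(1)$, where $g(s)=f(s)(1-\frac1{2s})^{-3/2}$.
We have $g(1),g(2)<1$, $g(4)=\rho$ and $g(8)<1.008$, while for $s\geq16$,
$$g(s)\leq\frac{1-2/(3s)}{1-3/(4s)}=1+\frac1{12s-9}<1.006.$$
So no subgroup gives a constant larger than $\rho$.
For arbitrary $\Lambda$, write $|L|=\lambda q^2$. Then (A) bounds the ratio by
$$\frac{1+2\lambda}{3}\left(\frac2{1+\lambda}\right)^{3/2}+o(1)\leq\frac{16}{9\sqrt3}+o(1),$$
with the maximum at $\lambda=\frac12$.
Since $16/(9\sqrt3)<1.027$, graphs of this form cannot approach the upper bound in \eqref{equ:ratio}.
We leave both parts of the following problem open.

\begin{prob}
Is $\ex(n,\{C_3,C_4\})\geq(\rho-o(1))\,z(n,C_4)$ for all $n$?
Is there an $\varepsilon>0$ such that $\ex(n,\{C_3,C_4\})\leq(\sqrt2-\varepsilon)\,z(n,C_4)$ for all large $n$?
\end{prob}

\end{document}
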